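# Squares and Primitive Words Are Accepted by Trellis Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trellis automaton, also known as a real-time one-way cellular automaton, computes the state of a word from the states of its two longest proper factors. We show that the set of squares and the set of primitive words are accepted by such automata. More precisely, the words whose exponent lies in a given set $E$ form a trellis language if and only if $E$ is ultimately periodic. All these languages therefore have linear conjunctive grammars.

**Résumé.** Nous montrons que l'ensemble des carrés et celui des mots primitifs sont reconnus par des automates en treillis. Plus précisément, les mots dont l'exposant appartient à un ensemble $E$ sont reconnus par un tel automate si et seulement si $E$ est ultimement périodique.

## 1 Introduction

Trellis automata are among the simplest models of parallel recognition. One state, taken from a finite set, is attached to each factor of the input. The languages they accept are exactly those generated by linear conjunctive grammars.

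Consider the squares $uu$. If the middle is marked, as in $u\#u$, a trellis automaton is known. Without the mark, every position is a possible middle and every length is a possible period. Moreover, a factor does not know where the input begins or ends. The automaton must thus find all squares in its input at once, each at the first moment when all its letters are visible. To our knowledge, it has been open whether this can be done. Okhotin's survey [19] leaves open even the existence of a nonlinear conjunctive grammar for this language.

The same question arises for the primitive words, that is, the words which are not proper powers. Here the exponent is unknown as well.

Our main result (Theorem 4.1) answers both questions positively, and determines all conditions on the exponent that a trellis automaton can check. It does not decide the older question whether the primitive words are context-free.

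The proof rests on a local choice of positions, called peaks. Peaks are far apart, and yet every proper power has one near its middle. Each peak starts a computation of its own. We show that only a bounded number of these computations meet at any place and time, so that a single automaton can carry them all.

Section 2 fixes the notation and states the known constructions that we use. Section 3 contains lemmas on periods and peaks. The theorem is stated in Section 4, where it is reduced to a proposition on two-way cellular automata. Section 5 explains how computations are superposed, Section 6 describes them, and Section 7 assembles the proof. Earlier work is discussed in the last section.

## 2 Notation

The alphabet $A$ is finite and totally ordered. Words are ordered lexicographically, a proper prefix being smaller than the word. Every nonempty word is uniquely of the form $u^k$ with $u$ primitive. The word $u$ is its *root* and $k$ is its *exponent*. For a set $E$ of positive integers, $L_E$ is the set of words with exponent in $E$.

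We use three classical facts [15].

- A word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$ (Fine and Wilf).
- A primitive word $u$ occurs in $u^\omega$ only at multiples of $|u|$.
- The greatest conjugate of a primitive word is unbordered.

Write $v^-$ and ${}^-v$ for the word $v$ without its last letter and without its first letter. A *trellis automaton* consists of a finite set $S$, a set $F\subset S$, and maps $\tau:A\to S$ and $\delta:S^2\to S$. One extends $\tau$ to $A^+$ by
$$\tau(v)=\delta(\tau(v^-),\tau({}^-v)),\qquad |v|\ge 2 .$$
The set $\tau^{-1}(F)$ is a *trellis language*. By the product construction, trellis languages form a Boolean algebra of subsets of $A^+$. They include the regular subsets, since $\tau(v)$ may record the last letter of $v$ and the state reached by a finite automaton on $v$.

**Example 2.1.** The set of primitive words is $L_{\{1\}}$. The set of nonempty squares is $L_E$ for $E=\{2,4,6,\ldots\}$.

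From now on, $w=(w_i)_{i\in\mathbb Z}$ is an arbitrary two-sided infinite word, and $w[i,j)=w_i\cdots w_{j-1}$.

An *array* is a cellular automaton with cells $c\in\mathbb Z$ and neighbourhood $\{c-1,c,c+1\}$. At time $1$, the state of cell $c$ is a fixed function of $w[c-1,c+1)$. A pair $(c,t)$ of a cell and a time is a *site*. The state at this site depends only on the word
$$w[c-t,c+t),$$
which we call its *window*. As usual, we describe arrays by means of finitely many tracks and signals.

The following constructions are known.

**(A) Turing machines** [3, 10, 14]. Take a multitape Turing machine, possibly with several heads per tape, and a constant $s$. A cellular automaton can simulate $s$ steps of the machine per unit of time, with the control, the input and the output in one fixed cell. The output at a given time may depend on the input at that time. A machine that uses $N$ tape squares occupies $O(N)$ cells around the control. We call such a machine a *station*.

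**(B) String matching** [11]. There is a multitape Turing machine that reads $u\#v$ with a bounded number of steps per letter, and tells after each letter of $v$ whether an occurrence of $u$ ends there.

**(C) Firing squads** [23]. There is a cellular automaton with the following property. If one end of a segment of $m+1\ge2$ idle cells is activated at time $t$, then all cells of the segment fire at time $t+2m$, and none fires earlier. An idle cell, even at an end of the segment, stays idle as long as its neighbours in the segment are idle.

## 3 Elementary Results

We first pass from arrays to trellis automata. Let $h$ be the morphism defined by $h(a)=aa$ for $a\in A$.

**Lemma 3.1.** *Fix an array and a set of its states. Let $K$ be the set of windows that produce one of these states. Then $h^{-1}(K)$ is a trellis language.*

*Proof.* For a letter $a$, put $\tau(a)=a$. For $v$ of even length, let $\tau(v)$ be the state of a site with window $v$. For $v$ of odd length at least $3$, put $\tau(v)=(\tau(v^-),\tau({}^-v))$. With the three kinds of states kept disjoint, this is a trellis automaton accepting $K$. Let $\delta$ be its transition map.

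Attach to a word $x$ the values of $\tau$ on $h(x)$, $h(x)^-$ and ${}^-h(x)$. For $|x|\ge2$, set $\mu=\delta(\tau({}^-h(x^-)),\tau(h({}^-x)^-))$. This is the state of $h(x)$ with both end letters removed. Hence
$$\tau(h(x)^-)=\delta(\tau(h(x^-)),\mu),\qquad \tau({}^-h(x))=\delta(\mu,\tau(h({}^-x))),$$
and these two states give $\tau(h(x))$. So the triple of $x$ is a function of the triples of $x^-$ and ${}^-x$. ∎

**Lemma 3.2.** *Let $v$ be a word of length $2N$. A Turing machine can decide in linear time whether its least period $q$ is at most $N$, and find $q$ in that case. If $q\le N$, every word that contains $v$ and has a period at most $N$ has period $q$.*

*Proof.* Assume $q\le N$. The prefix of $v$ of length $q$ is primitive. So $q$ is the least positive shift at which the prefix of length $N$ occurs again in $v$. It suffices to search for this shift by (B), and to check that it is a period.

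Let $y$ contain $v$ and have a period $p\le N$. By the theorem of Fine and Wilf, $q$ divides $p$. Since $p+q\le|v|$, two positions of $y$ at distance $q$ can be translated into $v$ by a multiple of $p$. They carry the same letter. ∎

Let $n\ge1$. A position $x$ is an *$n$-peak* of $w$ if the greatest suffix of $w[x-n,x+n)$ and the greatest suffix of $w[x-n,x+2n)$ both start at $x$.

**Lemma 3.3.**

(i) *Two distinct $n$-peaks are at distance greater than $n$.*

(ii) *If $x$ is an $n$-peak, then $w[x-n,x+n)$ has no period $q\le n$.*

(iii) *Let $u$ be primitive and greatest among its conjugates, and let $n<|u|$. If $w[x-n,x)$ is a suffix of $u$ and $w[x,x+2n)$ is a prefix of $u^\omega$, then $x$ is an $n$-peak.*

*Proof.* (i) Let $x<y\le x+n$, and let $y$ be an $n$-peak. Then $w[y,y+n)>w[x,y+n)$. The first word is the shorter one, so $w[y,y+n)>w[x,x+n)$. It follows that $w[y,x+2n)>w[x,x+2n)$, and $x$ is not an $n$-peak.

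(ii) Otherwise the suffix starting at $x$ is a proper prefix of the suffix starting at $x-q$.

(iii) No factor of $u^\omega$ is greater than the prefix of $u^\omega$ of the same length. So the suffixes starting to the right of $x$ are smaller than the one starting at $x$. For $1\le d\le n$, we also get $w[x-d,x)\le w[x,x+d)$. This inequality is strict because $u$ is unbordered. So the suffixes starting to the left of $x$ are smaller too. ∎

**Lemma 3.4.** *Given $w[x-n,x+2n)$, a Turing machine can decide in $O(n)$ steps whether $x$ is an $n$-peak.*

*Proof.* We recall a standard way to find the greatest suffix of a word $v$ of length $N$ (compare [4, 20]). One maintains $i<j$ and $k$ such that $v[i,i+k)=v[j,j+k)$, and such that $i$ is the only remaining candidate below $j$. Initially $i=k=0$ and $j=1$. While $j+k<N$, compare $v_{i+k}$ and $v_{j+k}$.

- If they are equal, increase $k$.
- If the first is greater, the positions $j,\ldots,j+k$ are excluded. Set $j:=j+k+1$ and $k:=0$.
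- If the second is greater, the positions $i,\ldots,i+k$ are excluded. Set $i:=\max(j,i+k+1)$, then $j:=i+1$ and $k:=0$.

At the end, a suffix starting at $y\ge j$ is a proper prefix of the one starting at $y-(j-i)$. So the answer is $i$.

Keep $k$ and $j-i$ in unary, with heads at $i+k$ and $j+k$. In the last two cases, $i+j$ grows by at least $k+1$, and the cost is at most proportional to this growth. The total time is $O(N)$. ∎

## 4 A Characterization by Exponents

Our main result is the following.

**Theorem 4.1.** *The language $L_E$ is a trellis language if and only if $E$ is ultimately periodic.*

A subset of $A^+$ is a trellis language if and only if it has a linear conjunctive grammar [18]. This gives:

**Corollary 4.2.** *Over every finite alphabet, the set of nonempty squares, the set of nonempty $k$-th powers for each $k$, the set of primitive words and the set of proper powers are trellis languages. Each has a linear conjunctive grammar.*

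The theorem follows from the next proposition, which is proved in Sections 5 to 7. A *label* of a site is a piece of information contained in its state. A site may carry several labels.

**Proposition 4.3.** *Let $E$ be ultimately periodic, and put $q_0=24000$. There is an array with labels* square, yes *and* no *such that the following holds for every $w$.*

(i) *If a site is labelled* square, *its window is a square. If it is labelled* yes *(resp.* no*), its window has an exponent $k\ge3$ with $k\in E$ (resp. $k\notin E$).*

(ii) *Let the window of a site have exponent $k$ and a root of length at least $q_0$. If $k=2$, the site is labelled* square. *If $k\ge3$, it is labelled* yes *or* no.

*Proof of Theorem 4.1.* In any trellis automaton, $\tau(a^{k+1})=\delta(\tau(a^k),\tau(a^k))$, so the sequence $\tau(a^k)$ is ultimately periodic. Since $a^k\in L_E$ if and only if $k\in E$, the condition is necessary.

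Conversely, let $E$ be ultimately periodic. The set $U$ of words with a root shorter than $q_0$ is regular, and so is $U\cap L_E$.

For a window outside $U$, the labels decide membership in $L_E$. If *yes* or *no* is present, it gives the answer. Otherwise the exponent is $2$ or $1$, according as *square* is present or not. Let $K$ be the set of all windows accepted by this rule.

If $u$ is primitive and $|u|\ge2$, then $h(u)$ is primitive. Indeed, a shorter root of even length would make $u$ a proper power. A root of odd length would make any two consecutive letters of $h(u)^\omega$ equal. Thus, for $x\notin U$, the word $h(x)$ lies outside $U$ and has the same exponent as $x$. Hence
$$L_E=(U\cap L_E)\cup(h^{-1}(K)\setminus U),$$
and this is a trellis language by Lemma 3.1. ∎

## 5 Superposition

Our array has a *background*, which runs everywhere from time $1$. Cell $c$ keeps the letters $w_{c-1}$ and $w_c$, and the time modulo $12$. For each speed
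$$\sigma\in\{1,\tfrac23,\tfrac12,\tfrac13,\tfrac14\},$$
two copies of $w$ move in opposite directions: at time $t$, cell $c$ holds $w_{c+\lceil\sigma t\rceil-1}$ and $w_{c-\lceil\sigma t\rceil}$. For $\sigma=1$, these are the last and the first letter of the window.

A *process* $P$ is a cellular automaton that reads the background and has an *idle* state. A cell with an idle neighbourhood stays idle. For each position $x$, let $P_x$ be the run of $P$ in which, at time $1$, cell $x$ is in a fixed initial state and all other cells are idle. These runs do not interact. A site is *active* in $P_x$ if it is not idle there.

The site $(c,t)$ lies in the *shadow* of $x$ if $c=x$, or if $P_x$ has an active site $(c',t')$ with $t'\le t$ and
$$|c-x|+(t-t')\le|c'-x|+2. \tag{1}$$

**Proposition 5.1.** *Assume that the number of shadows containing a site is bounded, independently of the site and of $w$. Then there is an array whose state at each site gives all non-idle states of the runs $P_x$ at that site.*

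*Proof.* We add to $P_x$ two end markers, both initially at $x$. The right marker, when in cell $r$, obeys the following rule.

- It moves right if $r$ is active.
- It stays if $r$ is idle and either $r=x$ or $r-1$ is active.
- It moves left otherwise.

The left marker behaves symmetrically. By induction, the interval $I_x(t)$ between the markers, ends included, contains $x$ and all active cells.

This interval lies in the shadow of $x$. Indeed, suppose the right marker is at $r>x$ at time $t$. Let $t'<t$ be the last time at which it did not move left. At time $t'+1$ it was in a cell $c'+1$, where $c'\ge x$ and $(c',t')$ is active. So $r=c'+2-(t-t')$, which gives (1) for all $c$ between $x$ and $r$.

In the array, cell $c$ holds at time $t$ a list with one entry for each $x$ such that $c\in I_x(t)$, in increasing order of $x$. The entry gives the state of $P_x$. It also tells whether $c$ equals $x$, and whether $c$ is the left or the right end of $I_x(t)$. The lists have bounded length.

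It remains to compute the new list of $c$ from the lists of $c-1$, $c$ and $c+1$. Consider two adjacent lists. The runs common to both are those not marked as a right end in the first, and those not marked as a left end in the second. They appear in the same order, so their entries can be matched. A run present in $c-1$ and in $c+1$ is present in $c$. A run absent from a list is idle in that cell. Thus the new entry of each run is known.

Their order is known too. Two runs that share one of the three lists are ordered by that list. Otherwise their intervals both meet $\{c-1,c,c+1\}$ but do not meet each other there. The intervals are then disjoint, and the runs are ordered as the intervals are. ∎

## 6 Two Kinds of Jobs

The run $P_x$ will launch computations that we call *jobs*. A job has a *scale* $n$, which is a multiple of $120$, and two integer parameters $b,d$ with
$$200\le b<400,\qquad |d|\le b/2+2 .$$
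The parameters belong to the finite control. The scale is given by three pulses in cell $x$, at times $3n$, $4n$ and $5n$. We put
$$T=bn,\qquad z=x+dn .$$
The job is responsible for the cells $c$ with $z\le c\le z+n$. In what follows, constants in $O(\cdot)$ do not depend on $w$, $x$ or $n$. There are *square jobs* and *power jobs*. Both stay within distance $O(n)$ of $x$.

**Proposition 6.1.** *A square job gives the label* square *to exactly those sites $(c,t)$ with $z\le c\le z+n$ and $T\le t\le T+n$ whose window is a square. It is erased by time $O(n)$.*

The *core* of a power job is the word $w[z-0.8T,z+0.8T)$. Let $q$ be its least period.

**Proposition 6.2.** *If $q\notin[T/2,\,0.8T]$, the power job gives no label and is erased by time $O(n)$. Otherwise:*

(i) *It labels exactly those sites $(c,t)$ with $z\le c\le z+n$ and $t\ge T$ whose window has period $q$ and length $kq$ for an integer $k\ge3$. Such a window has exponent $k$. The label is* yes *if $k\in E$, and* no *otherwise.*

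(ii) *If $w[x-N,x+N)$ contains the core and does not have period $q$, the job is erased by time $N+O(n)$.*

We first describe what the two kinds have in common.

For a fixed integer $i$, the cell $x+in$ can be marked at time $(|i|+4)n$. At time $3n$, send from $x$ a signal that repeatedly advances $|i|$ steps and rests for one step. At time $4n$, send a signal of speed one. They first meet in the required cell.

The job marks in this way the cells $z-2n$, $z$, $z+n$ and $z+3n$, and two *fences* $x\pm Rn$. The constant $R$ is large enough for the work described below to fit between the fences. The fences absorb stray signals. To erase the job, one sends a stop signal to both fences, which then move inward and clear its tracks. This takes time $O(n)$.

A *right station* is started in cell $z+3n$ and a *left station* in cell $z-2n$. The third pulse is sent to them at speed one. It arrives $n$ steps after the marking, so each station obtains $n$ in unary and can keep track of the time. This is done by time $(b/2+10)n\le0.6T$.

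**Lemma 6.3.** *By time $0.9T$, a station in cell $p$ can receive all letters of $w[p-0.9T,p+0.9T)$.*

*Proof.* Put $m=0.3T$, a multiple of $12$. During the times $2m<t\le3m$, the copy of speed $\sigma$ brings the word $w[p+2\sigma m,p+3\sigma m)$ to the station. The five speeds together cover $w[p+m/2,p+3m)$.

At time $2m$, the station also sends a signal to the right, asking each cell $p+i$ to send back $w_{p+i}$. This letter arrives at time $2m+2i$, which is early enough for $i<m/2$. The left side is symmetric. ∎

Afterwards the station receives $w_{p+t-1}$ and $w_{p-t}$ at each time $t$. It will have to do $O(n)$ steps of preparation, which include putting the letters in order. It will also run a fixed number of real-time computations on the incoming letters, starting with a backlog of $O(n)$ letters. We choose the constant $s$ in (A) so large that the preparation is finished and the backlog is cleared within $n$ units of time. The station is then ready by time
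$$0.9T+n\le T-19n .$$

Once ready, the right station can do three things. The left station acts symmetrically.

* It can *write* one symbol in each cell of $[z,z+3n)$ before time $T-12n$. It sends the symbols to the left, one every two steps. The first stops in $z$, and each of the others stops next to its predecessor.
* It can *announce* a time $t\ge T$ that it knows in advance. It starts a firing squad on $[z,z+3n]$ at time $t-6n$.
* It can *attach* bits to a letter $w_j$ as this letter passes at speed one. The bits travel with the letter. They are therefore present at every site $(c,t)$ with $z\le c\le z+n$ whose window ends with $w_j$. For $t\ge T$, the letter passes at time $t+c-z-3n\ge T-3n$, when the station is ready.

Announcements do not suffice for squares.

**Example 6.4.** The word $a^iba^jba^k$ is a square if and only if $j=i+k$. For $k=0$, the period is revealed only by the last letter.

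The next lemma deals with this difficulty. The idea of using a firing squad for the equation $j=i+k$ is due to Čulík [5].

**Lemma 6.5.** *Let cell $e$ be activated at time $t_1$. Suppose a signal moves left at speed one, so as to reach $e$ at time $t=t_1+2m$, where $m\ge1$. Suppose it exists at least from cell $e+m+1$ on. Then the cells of $[e,e+m]$ can be fired at time $t$, by a rule that does not depend on $m$. If no such signal comes, nothing fires.*

*Proof.* Start a firing squad in $e$ as if the segment had no right end, and send along a front of speed one. At time $t_1+m-1$, the cell $e+m$ is still idle. It sees the front in its left neighbour and the signal in its right neighbour. From this step on, it acts as the right end of the segment. The computation is then exactly that of (C) on $[e,e+m]$.

If no cell becomes an end, the computation agrees up to any given time with that on a very long segment. So no cell fires. ∎

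*Proof of Proposition 6.1.* The times $T$ and $T+n$ are announced, and labels are given only from the first to the second. After that, the job is erased. So let $z\le c\le z+n$ and $T\le t\le T+n$.

Put $f=z-T/2$ and $g=z+n+T/2$. The window is a square if and only if $w_i=w_{i+t}$ for $c-t\le i<c$. Since $c-t\le f\le g-t\le c$, this is the conjunction of
$$w[f,c)=w[f+t,c+t) \tag{2}$$
and
$$w[c-t,g-t)=w[c,g). \tag{3}$$
We show how the right station lets each of these sites decide (2). The left station treats (3) by the mirror construction.

Let $e$ be the least integer in $[z,z+n]$ such that $w[f,e)$ has no period at most $n$. If there is none, put $e=z+n+1$.

The station finds $e$ during its preparation. It applies Lemma 3.2 to $w[f,f+2n)$. If this word has no period at most $n$, then $e=z$. Otherwise let $q$ be its least period. By the same lemma, $w[f,c)$ has a period at most $n$ if and only if it has period $q$, so one scan gives $e$. The station marks the cell $e$, and writes in each cell of $[z,z+n]$ which of the following two cases applies.

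*Case $c\ge e$.* There is at most one $t^*\in[T,T+n]$ with
$$w[f,e)=w[f+t^*,e+t^*),$$
since the difference of two such values would be a period of $w[f,e)$. Thus (2) holds if and only if $t=t^*$ and $w[e,c)=w[e+t^*,c+t^*)$.

The station searches by (B) for the pattern $w[f,e)$ in the text starting at position $f+T$. If $t^*$ exists, it attaches a special bit to the last letter $w_{e+t^*-1}$ of the occurrence. It then compares the following letters with $w[e,z+n)$. To the letter $w_{e+t^*-1}$ and to each compared letter, it attaches a bit telling whether all comparisons so far have succeeded.

The special bit is a signal that reaches $e$ at time $t^*$. The station activates $e$ at times $T-2n$ and $T-2n-1$, on two separate tracks, by signals sent at the appropriate earlier moments. Exactly one of these times has the parity of $t^*$. On that track, Lemma 6.5 applies with $n\le m\le(3n+1)/2$. Indeed,
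$$z+n\le e+m\qquad\text{and}\qquad e+m+1\le z+3n .$$
So the cells of $[e,z+n]$ fire at time $t^*$, and at no other time in $[T,T+n]$. If $t^*$ does not exist, they do not fire. A site satisfies (2) if and only if it fires and the last letter of its window reports success.

*Case $c<e$.* Here $w[f,c)$ has period $q\le n$, and $u=w[f,f+q)$ is primitive. Put $r=f+T+2n$. Then $f+t+q\le r<c+t$. Hence (2) is the conjunction of

$(\alpha)$ $\;w[f+t,r)=w[f,r-t)$,

$(\beta)$ $\;w_j=w_{j-q}$ for all $j$ with $r\le j<c+t$.

The station checks $(\beta)$ in real time and attaches the result to each letter.

Condition $(\alpha)$ says that $w[f+t,r)$ is a prefix of $u^\omega$. It depends only on $t$ and on letters known during the preparation. Suppose it has a least solution $t_0\in[T,T+n]$. Since $u$ is primitive, the solutions in this interval are exactly the numbers $t_0+iq$ with $i\ge0$ that lie in it. To find $t_0$, or to see that there is none, the station takes the longest suffix of $w[f+T,r)$ that has period $q$ and searches it for the first occurrence of $u$.

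It remains to fire the cells of $[z,z+n]$ at the times $t_0+iq$. The station writes a division into consecutive blocks of $q$ cells, starting at $z$ and covering $[z,z+n]$. A block that has fired can fire again exactly $2q$ steps later: it waits two steps and then runs its own firing squad, which takes $2q-2$ steps. (For $q=1$ it only waits.) The station announces $t_0$ on one track and $t_0+q$ on another. On each track the blocks go on firing every $2q$ steps. A site satisfies (2) if and only if it fires and the last letter of its window reports $(\beta)$. ∎

**Example 6.6.** The second case is needed even for squares of primitive words. In $\cdots ababa\cdot ababa\cdots$, the window centred at the dot is a square for every odd $t$.

*Proof of Proposition 6.2.* Both stations receive the core, since $3n\le0.1T$. By Lemma 3.2, they decide whether $q\in[T/2,0.8T]$, and find $q$ if so. If not, they erase the job.

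The right station attaches to each letter $w_j$ beyond the core a bit telling whether $w[z-0.8T,j+1)$ has period $q$. For this it keeps only the last $q$ letters. The left station does the same on the other side. For $t\ge T$ and $z\le c\le z+n$, the window contains the core. So it has period $q$ if and only if both its end letters report success.

The right station also announces every time $t\ge T$ such that $k=2t/q$ is an integer at least $3$. These times are at least $q/2>6n$ apart, so the firing squads do not overlap. They are found with a unary counter modulo $q$. From one announcement to the next, $k$ grows by $1$ if $q$ is even and by $2$ if $q$ is odd. As $E$ is ultimately periodic, the finite control knows whether $k\in E$, and it uses one of two tracks accordingly. All this takes space $O(n)$, however long the job runs.

A site is labelled if it fires and both end letters report success. The factors of length $q$ of its window are conjugates of the prefix of length $q$ of the core, which is primitive. So the window has exponent $k$.

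When a station finds a letter that breaks the period, it waits $3n$ steps and erases the job. No label is lost, because by then all letters that it marked with success have crossed $[z,z+n]$. This proves (i).

In the situation of (ii), a letter that breaks the period lies within distance $N$ of $x$, hence within distance $N+O(n)$ of the station on its side. It is found by time $N+O(n)$. ∎

## 7 The Complete Array

We can now define the process $P$. In the run $P_x$, a station in cell $x$, called the *guard*, records the letters that reach it from time $1$ on. It considers in turn the scales
$$n_j=120\cdot2^j,\qquad j\ge0 .$$
For $n=n_j$, it tests between times $2n$ and $3n$ whether $x$ is an $n$-peak (Lemma 3.4).

- If so, it launches one square job and one power job of scale $n$ for each of the finitely many pairs $(b,d)$, and goes on.
- If not, it halts and is erased by time $O(n)$. Jobs already launched continue.

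**Lemma 7.1.** *Finitely many tracks suffice for $P$.*

*Proof.* Let $J$ be a large constant, and put $n'=2^Jn$. We show that if $x$ launches jobs of scale $n'$, then its jobs of scale $n$ are erased before time $3n'$. The jobs of scale $n_j$ can then use tracks indexed by $j$ modulo $J$.

The claim is clear for jobs erased by time $O(n)$. Any other job is a power job with period $q\le320n\le n'$. The word $w[x-n',x+n')$ contains its core and, by Lemma 3.3(ii), does not have period $q$. By Proposition 6.2(ii), the job is erased by time $n'+O(n)<3n'$. ∎

**Lemma 7.2.** *Every site lies in a bounded number of shadows.*

*Proof.* Let $(c,t)$ lie in the shadow of $x\ne c$, and choose an active site $(c',t')$ satisfying (1).

If $x$ has passed no test by time $t'$, then $t'=O(1)$ and $|c-x|=O(1)$. There are boundedly many such $x$.

Otherwise we assign a scale $n$ to $x$. If $(c',t')$ belongs to a job, $n$ is the scale of that job. If it belongs to the guard, $n$ is the scale of the last test passed by time $t'$, and then $t'=O(n)$. In both cases $x$ is an $n$-peak, $n\le t$, and $|c'-x|=O(n)$. By (1),
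$$|c-x|=O(n),\qquad t-t'=O(n).$$
By Lemma 3.3(i), each scale is assigned to boundedly many $x$. It remains to bound the number of scales.

Let $C$ be a large constant. Boundedly many scales lie between $t/C$ and $t$. Suppose that $n<t/C$. Then $t'/n$ is large, so $(c',t')$ belongs to a power job with a period
$$100n\le q\le320n .$$
This job is still present at time $t'$. By Proposition 6.2(ii), the word $w[x-N,x+N)$ has period $q$ for some $N=t-O(n)$. For $C$ large enough, this word contains
$$v=w[c-\lfloor t/2\rfloor,c+\lfloor t/2\rfloor),$$
and $v$ contains the core. So $q$ is the least period of $v$. It depends only on the site $(c,t)$, and leaves at most two values for $n$. ∎

*Proof of Proposition 4.3.* By Lemmas 7.1 and 7.2, Proposition 5.1 applies to $P$. In the resulting array, a site receives every label given to it by a job of some $P_x$. Assertion (i) follows from Propositions 6.1 and 6.2.

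For (ii), let the window of $(c,t)$ have exponent $k\ge2$ and a root of length $q\ge q_0$. Put $\theta=q$ if $k=2$, and $\theta=\lceil3q/2\rceil$ if $k\ge3$. Then $q\le\theta\le t$. Choose the scale $n$ with $200n\le\theta<400n$, and put $b=\lfloor\theta/n\rfloor$ and $T=bn$. Thus
$$T\le\theta<T+n,\qquad q>100n .$$

In the periodic extension of the window, the greatest conjugate of the root starts at some position $x$ with $|x-c|\le q/2$. The word $w[x-n,x+2n)$ lies inside the window. By Lemma 3.3(iii), the guard of $x$ passes all its tests up to and including scale $n$.

The integer $d=\lfloor(c-x)/n\rfloor$ satisfies $|d|\le b/2+2$. So the jobs of scale $n$ with parameters $(b,d)$ are launched, and they are responsible for the cell $c$.

If $k=2$, then $t=\theta\in[T,T+n]$, and the square job labels the site.

If $k\ge3$, then
$$T/2\le(2T-1)/3\le q\le2(T+n)/3\le0.8T .$$
The core of the power job lies inside the window and has length at least $2q$. Since the root is primitive, the least period of the core is $q$, by the theorem of Fine and Wilf. As $t\ge T$ and $2t=kq$, the power job labels the site. ∎

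This completes the proof of Theorem 4.1.

## 8 Historical Note

**Trellis automata.** One-way cellular automata were studied by Dyer [9], and trellis automata by Čulík, Gruska and Salomaa [6]. See Choffrut and Čulík [2] for the relation between the two models. Their equivalence with linear conjunctive grammars is due to Okhotin [18].

**Copies.** Cole [3] showed that squares are recognized in real time by iterative arrays, which have a distinguished cell where the input is read from its beginning. A linear conjunctive grammar for the words $u\#u$ appears in [17]. Čulík [5] used a firing squad to accept the words $a^ib^{i+k}a^k$ by a trellis automaton. Lemma 6.5 is a one-sided form of his method.

**Limitations.** Terrier showed that some context-free language is not a trellis language [21], and that the set of words $uvu$ with $|u|>1$ is not one either [22]. In view of Corollary 4.2, a border of half the length can thus be recognized, although a border of unspecified length cannot. Nakamura [16] gave a pumping lemma for the powers of a fixed word. The necessity in Theorem 4.1 is its well-known one-letter case.

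**Primitive words.** The book of Dömösi and Ito [7] surveys the attempts to place this language with respect to the context-free languages.

**Choosing positions.** Keeping the candidates that are extremal in neighbourhoods of doubling size is the principle of the election algorithm of Hirschberg and Sinclair [13]. Bacquey [1] studied the computation of a least period by cellular automata on periodic configurations. The use of extremal suffixes and conjugates comes from Duval [8] and from Crochemore and Perrin [4]. Treating periodic and nonperiodic patterns separately, as in Proposition 6.1, is common in string matching; see for instance [12].
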